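\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,framed}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Di}{Div}
\DeclareMathOperator{\Gr}{Grad}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}
\title[Subsonic Euler Flows with Mass-Additions]{A Sharp Stability Criterion for Subsonic Euler Flows with Mass-Additions in Two- and Three-Dimensional Ducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
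Gao and Yuan proved that one-dimensional subsonic Euler flows with mass-additions in a planar duct are stable under symmetric $C^{3,\alpha}$ perturbations, provided the addition rate avoids an unspecified countable set. We determine this set and show that it cannot be removed. It is discrete and nonempty, and it misses an explicit maximal interval around zero. This interval reaches up to choking if the inlet Mach number is at least $1/4$. Off the set, the problem is well-posed for $C^{1,\alpha}$ data without symmetry assumptions, in planar ducts and in three-dimensional ducts with arbitrary smooth cross-sections. At every point of the set the stability estimate fails, and in planar ducts so does local uniqueness. In particular, uniform boundary data can produce flows that are not one-dimensional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

This paper deals with steady subsonic flows of a polytropic gas in a straight duct, when mass is injected or withdrawn at a rate proportional to the density. The duct is $\Omega=(0,l)\times\Sigma$, with points $(x,y)$. Its cross-section $\Sigma\subset\mathbb R^d$ is an interval ($d=1$) or a bounded connected domain with smooth boundary ($d=2$). For $d=1$ we write $\Sigma=(0,\pi)$, although the width plays no role in the proofs. The velocity is $\bu=(u,v)$ with $v\in\mathbb R^d$, and the equations are
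\begin{equation}\label{euler}
\Di(\rho\bu)=\sigma\rho,\qquad \Di(\rho\bu\otimes\bu)+\Gr p=0,\qquad \Di(\rho E\bu)=0,
\end{equation}
where $\sigma=\lambda m(x,y)$, $\lambda\in\mathbb R$ and $m>0$. The operators $\Di,\Gr$ act in $(x,y)$, while $\di,\nabla,\Delta,\curl$ act in $y$ only. The pressure is $p=k_0e^{s/c_\nu}\rho^\gamma$, with entropy $s$ and constants $k_0,c_\nu>0$, $\gamma>1$. The sound speed, Mach number and total enthalpy are
\[
c=\sqrt{\gamma p/\rho},\qquad M=|\bu|/c,\qquad E=\tfrac12|\bu|^2+\frac{c^2}{\gamma-1}.
\]
With $\n$ the outer normal of $\p\Sigma$, the boundary conditions are
\begin{align}
&(E,s,v)=(E_0,s_0,v_0)\ \text{ at }x=0,\qquad v\cdot\n=0\ \text{ on }[0,l]\times\p\Sigma,\label{bc1}\\
&p=p_l\ \text{ at }x=l.\label{bc2}
\end{align}
We always assume $v_0\cdot\n=0$. A \emph{solution} is a function $U=(p,v,E,s)$, continuous on $\bar\Omega$ and $C^1$ on $[0,l)\times\bar\Sigma$, with $\rho,u>0$.

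\begin{framed}
\noindent\underline{Problem I}: Solve \eqref{euler}--\eqref{bc2} near a given one-dimensional subsonic flow. For which $\lambda$ is this problem well-posed?
\end{framed}

Fix a uniform inlet state with $v=0$ and Mach number $M_0\in(0,1)$, and a positive function $m_b\in C^\infty([0,l])$. For every $\lambda$ below a choking value $\lambda_*>0$, they determine a one-dimensional subsonic \emph{background flow} $U_b(x)$; see Section \ref{s2}. Gao and Yuan \cite{GY} solved Problem I for $d=1$ and for $\lambda$ outside a countable set, with $C^{3,\alpha}$ data that satisfy symmetry conditions at the walls. Their set comes from an analyticity argument, which does not locate it or decide whether it is empty. They also raise the question of solutions with only one continuous derivative \cite[Remark 1.1]{GY}.

One would like to have well-posedness for all $\lambda<\lambda_*$. We show that this is false, and we find exactly when it holds. Put
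\[
\mu=\frac{\gamma-1}{\gamma+1},\qquad z=\frac{(\gamma+1)M^2}{2+(\gamma-1)M^2},
\]
so that $0<z<1$ for subsonic states. Let $z(x)$ be the value of $z$ in the background flow, and let $z_0=z(0)$. For $z,\zeta\in(0,1)$ define
\begin{align}
\Gamma(z,\zeta)&=2+z+\zeta+\ln\frac\zeta z-\frac{\zeta(1-z^2)(1-\mu z)}{z(1-\mu\zeta)},\label{Gam}\\
G(z,\zeta)&=\frac{z(1-\mu\zeta)}{\zeta(1-z)(1+z)^2}\,\Gamma(z,\zeta).\label{G}
\end{align}
We abbreviate $G[x,t]=G(z(x),z(t))$. For $\kappa\ge0$, let $q_\kappa$ solve the Volterra equation
\begin{equation}\label{volt}
q_\kappa(x)=G[x,0]+\kappa\int_0^xG[x,t]\int_0^tq_\kappa(t')\dd t'\dd t,
\end{equation}
and set $\chi(\kappa)=\chi(\kappa;\lambda)=q_\kappa(l)$. Let $0=\kappa_0<\kappa_1\le\cdots$ be the Neumann eigenvalues of $-\Delta$ on $\Sigma$, with orthonormal eigenfunctions $e_j$. The exceptional set is
\begin{equation}\label{S}
\cS=\{\lambda<\lambda_*:\ \chi(\kappa_j;\lambda)=0\text{ for some }j\ge0\}.
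\end{equation}

We work with exponents $\alpha,\delta$ in one of two settings:
\begin{itemize}
\item[(A)] $d=1$, $0<\alpha<1$, $\delta=0$, and $p_l'=0$ on $\p\Sigma$;
\item[(B)] $d=1$ or $2$, and $0<\alpha<\delta<\frac12$.
\end{itemize}
Put $\beta=1+\alpha-\delta$. For non-integer $a$, $C^a$ is the usual H\"older space. The size of the perturbation is
\[
\epsilon=\|(E_0-E_b(0),s_0-s_b(0),v_0)\|_{C^{1,\alpha}(\bar\Sigma)}+\|p_l-p_b(l)\|_{C^\beta(\bar\Sigma)}+\|m-m_b\|_{C^{1,\alpha}(\bar\Omega)}.
\]
Writing $V(x)=V(x,\cdot)$, we measure solutions by
\begin{align*}
\|V\|_\delta&=\sup_{0\le x<l}(l-x)^\delta\big(\|V(x)\|_{C^{1,\alpha}(\bar\Sigma)}+\|\p_xV(x)\|_{C^\alpha(\bar\Sigma)}\big),\\
|V|_\delta&=\sup_{0\le x<l}\big(\|V(x)\|_{C^0(\bar\Sigma)}+(l-x)^\delta\|\nabla V(x)\|_{C^0(\bar\Sigma)}\big).
\end{align*}
Note that $|V|_\delta\le C\|V\|_\delta$. Constants may depend on $U_b,\lambda,m_b,\Omega,\alpha,\delta$.

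\begin{theorem}[Main theorem]\label{main}
Let $\lambda<\lambda_*$, and assume {\rm(A)} or {\rm(B)}.
\begin{itemize}
\item[i)] Suppose $\lambda\notin\cS$. There are $\epsilon_0,\eta_0,C>0$ such that, if $\epsilon\le\epsilon_0$, Problem I has exactly one solution with $|U-U_b|_\delta\le\eta_0$. It is subsonic, and $\|U-U_b\|_\delta\le C\epsilon$. In setting {\rm(A)},
\[
\|U-U_b\|_{C^{1,\alpha}(\bar\Omega)}\le C\epsilon .
\]
\item[ii)] Suppose $\lambda\in\cS$, say $\chi(\kappa_j)=0$. Take $p_l=p_b(l)+ae_j$, and leave the other data unperturbed. There is $c_0>0$ such that, for small $|a|$, every solution satisfies $|U-U_b|_\delta\ge c_0|a|^{1/2}$. Thus the estimate in {\rm i)} fails.
\item[iii)] Suppose $\lambda\in\cS$ and $d=1$. There are data independent of $y$, with $\epsilon$ arbitrarily small, for which Problem I has two different solutions, both arbitrarily close to $U_b$ in $C^{1,\alpha}(\bar\Omega)$. If $\chi(0)\ne0$, one of them depends on $y$.
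\end{itemize}
\end{theorem}

The second theorem describes $\cS$. The function $\Gamma(\cdot,z_0)$ has exactly one zero $z_-$ in $(0,z_0)$, by Lemma \ref{LGam}. Let $z_+$ be its first zero in $(z_0,1)$, and put $z_+=1$ if there is none. Define
\begin{equation}\label{lam}
\lambda_\pm=\frac{u_b(0)}{1+z_0}\cdot\frac{\ln(z_\pm/z_0)-z_\pm+z_0}{\int_0^lm_b\dd x}.
\end{equation}
The same formula with $1$ in place of $z_\pm$ gives $\lambda_*$. Hence $\lambda_-<0<\lambda_+\le\lambda_*$.

\begin{theorem}[The exceptional set]\label{thS}
For every cross-section $\Sigma$ the following hold.
\begin{itemize}
\item[i)] $\cS$ has no accumulation point in $(-\infty,\lambda_*)$.
\item[ii)] $\cS\cap(\lambda_-,\lambda_+)=\emptyset$. Moreover $\lambda_-\in\cS$, and $\lambda_+\in\cS$ if $\lambda_+<\lambda_*$.
\item[iii)] If $M_0\ge1/4$, then $\lambda_+=\lambda_*$, so no $\lambda\ge0$ is exceptional. If $z_0\le1/22$, then $\lambda_+<\lambda_*$.
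\item[iv)] $\chi(0;\lambda)<0$ for $\lambda<\lambda_-$. If $d=1$, then $\cS$ is unbounded below.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem1}
In setting (A), the only compatibility conditions are $v_0=p_l'=0$ on $\p\Sigma$, and both are necessary for a solution in $C^1(\bar\Omega)$. If the data satisfy the hypotheses of \cite[Theorem 1.1]{GY}, we also recover the $C^{3,\alpha}$ estimate of that theorem for every $\lambda\notin\cS$; see Section \ref{s64}. So $\cS$ is the smallest possible exceptional set there. By \eqref{lam}, it depends on $l$. For $d=2$ the weight at the exit cannot be dropped; see Remark \ref{edge}. For $d=2$ and $\lambda\in\cS$, we prove failure of the estimate but do not claim non-uniqueness.
\end{remark}

The proof has two main ingredients. First, we avoid the nonlocal second-order equation for the pressure used in \cite{GY}. The linearized mass, axial momentum and energy equations are those of a stream tube of variable area, and they can be integrated in closed form. This gives the kernel $G$, whose sign is controlled by the concavity of $\Gamma(z,\cdot)$. Second, we treat \eqref{euler} as a first-order system in $x$ and split the transversal velocity on each cross-section. The pressure and the gradient part are estimated by a Poisson semigroup, and the other unknowns by transport. No derivative is lost.

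The boundary value problem and the reduction to Fourier modes are taken from \cite{GY}, which builds on Liu, Xu and Yuan \cite{LXY}. Yuan and Zhao \cite{YZ} studied the same boundary conditions for frictional flows with periodic cross-sections, also excluding countably many parameters. For three-dimensional flows without sources, Chen and Xie \cite{CX} treated rectangular ducts, and Weng and Yao \cite{WY} treated smooth simply connected cross-sections. Both works prescribe the normal momentum at the exit, not the pressure. Transporting the axial vorticity is a feature of the deformation-curl method used in \cite{WY}. Our semigroup estimate is a weighted form of an argument of Da Prato and Grisvard \cite{DG}. The stream-tube viewpoint is classical \cite{Sh}. The non-uniqueness is obtained by a Lyapunov--Schmidt reduction, and it resembles the Ledinegg instability of heated channels \cite{Le}.

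Section \ref{s2} contains the background flows and the properties of $\Gamma$. In Section \ref{s3} we decompose the system and formulate an auxiliary Problem II. Section \ref{s4} analyzes the Fourier modes and proves Theorem \ref{thS}. The linear estimates are in Section \ref{s5}. We solve Problem II for every $\lambda<\lambda_*$ in Section \ref{s6}, and we prove Theorem \ref{main} in Section \ref{s7}.

\section{One-dimensional flows with mass-additions}\label{s2}

For a state with $v=0$, put $P=p+\rho u^2$ and $\bar u=u/(1+z)$. Since $\gamma M^2=(1+\mu)z/(1-\mu z)$, we have
\begin{equation}\label{coord}
\begin{gathered}
p=P\frac{1-\mu z}{1+z},\qquad W:=\rho u^2=\frac{(1+\mu)Pz}{1+z},\qquad 1-M^2=\frac{1-z}{1-\mu z},\\
J:=\rho u=\frac{(1+\mu)Pz}{\bar u(1+z)^2},\qquad Q:=\rho uE=\frac{1+\mu}{2\mu}P\bar u .
\end{gathered}
\end{equation}
Thus $(P,\bar u,z)$ are coordinates on the set of such states. For a given function $\Theta(x)$, consider the stream-tube equations
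\begin{equation}\label{tube}
J'+J\Theta=\sigma\rho,\qquad P'+W\Theta=0,\qquad Q'+Q\Theta=0 .
\end{equation}
Taking logarithmic derivatives in \eqref{coord}, we find that \eqref{tube} is equivalent to
\begin{equation}\label{tube2}
P'=-W\Theta,\qquad(\ln\bar u)'=-\frac pP\Theta,\qquad(\ln z-z)'=\frac\sigma{\bar u}-2(1-\mu z)\Theta .
\end{equation}
The background flow is the solution with $\Theta=0$ and $\sigma=\sigma_b:=\lambda m_b$. Along it, $P$ and $\bar u$ are constant, and
\begin{equation}\label{bg}
\ln z(x)-z(x)=\ln z_0-z_0+\frac\lambda{\bar u}\int_0^xm_b\dd t .
\end{equation}
The function $\ln z-z$ increases from $-\infty$ to $-1$ on $(0,1)$. So the background flow is subsonic on $[0,l]$ exactly when $\lambda<\lambda_*$. It is smooth in $x$ and real analytic in $\lambda$, and $z'$ has the sign of $\lambda$. The exit value $z(l)$ increases with $\lambda$, and $\lambda=\lambda_\pm$ corresponds to $z(l)=z_\pm$.

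\begin{lemma}\label{LGam}
\begin{itemize}
\item[i)] $\Gamma(z,\cdot)$ is strictly concave, $\Gamma(z,z)=(1+z)^2$, and $G(z,z)=1/(1-M^2)$.
\item[ii)] $\p_z\Gamma(z,\zeta)>0$ for $z\le\zeta$, and $\Gamma(z,\zeta)\to-\infty$ as $z\to0$. Also $\p_zG(z,\zeta)>0$ at $z=\zeta$.
\item[iii)] $\Gamma(z,\zeta)>0$ if $1/16\le\zeta\le z<1$, and $\Gamma(1,\zeta)<0$ if $\zeta\le1/22$.
\end{itemize}
\end{lemma}
\begin{proof}
i) The function $\ln\zeta$ is strictly concave, and $\zeta/(1-\mu\zeta)$ is convex. The two values follow by substitution.

ii) For $z\le\zeta$ we have $\zeta/(1-\mu\zeta)\ge z$, and therefore
\[
\p_z\Gamma=1-\frac1z+\frac\zeta{1-\mu\zeta}\Big(\frac1{z^2}+1-2\mu z\Big)\ge1+z-2\mu z^2>0 .
\]
The limit is clear from \eqref{Gam}. The factor in front of $\Gamma$ in \eqref{G} increases with $z$, which gives the last claim.

iii) Put $r=\zeta/z\in(0,1]$. The last fraction in \eqref{Gam} is at most $r$, so
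\[
\Gamma\ge2+\frac1{16}+\frac1{16r}+\ln r-r .
\]
If $r\ge1/4$, then $\ln r-r\ge-\ln4-1/4>-2$. If $r\le1/4$, we use $\ln r+1/(16r)\ge1-\ln16$ and obtain $\Gamma\ge45/16-\ln16>0$. Finally, $\Gamma(1,\zeta)=3+\zeta+\ln\zeta<0$ for $\zeta\le1/22$.
\end{proof}

\section{Decomposition of the Euler system}\label{s3}

\subsection{The system as an evolution in $x$}
Near $U_b$, the quantities $\rho,c,u$ and the temperature $T=c^2/(\gamma(\gamma-1)c_\nu)$ are smooth functions of $(p,|v|^2,E,s)$. Put $\theta=v/u$.

\begin{lemma}\label{Ldec}
For $C^1$ flows with $\rho>0$ and $0<u<c$, the system \eqref{euler} is equivalent to
\begin{align}
&\p_xp=\frac{\rho u^2}{1-u^2/c^2}\Big\{\di\theta+\frac{\theta\cdot\nabla p}{\gamma p}-\frac\sigma u\Big(1+\frac{\gamma-1}2M^2\Big)\Big\},\label{ev1}\\
&\p_xv+\theta\cdot\nabla v+\frac{\nabla p}{\rho u}+\sigma\theta=0,\label{ev2}\\
&(\p_x+\theta\cdot\nabla)(E,s)=\frac\sigma u\Big(-E,\frac{|\bu|^2-E}T\Big).\label{ev3}
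\end{align}
\end{lemma}
\begin{proof}
Let $D=\bu\cdot\Gr$ and $\mathbf r=D\bu+\rho^{-1}\Gr p+\sigma\bu$. The system \eqref{euler} is equivalent to
\[
D\rho+\rho\Di\bu=\sigma\rho,\qquad\mathbf r=0,\qquad DE=-\sigma E .
\]
The transversal part of $\mathbf r=0$ is \eqref{ev2}. The Gibbs relation gives $\bu\cdot\mathbf r=DE-TDs+\sigma|\bu|^2$. Since $u>0$, the last two equations of the display are together equivalent to \eqref{ev2}--\eqref{ev3}. When they hold,
\[
\frac{D\rho}\rho=\frac{Dp}{\gamma p}+\sigma\Big(1-\frac{\gamma-1}2M^2\Big),\qquad\Di\bu=u\di\theta-\frac{\p_xp}{\rho u}-\sigma,
\]
and the mass equation becomes \eqref{ev1}.
\end{proof}

Expanding $\di\theta$, we can write \eqref{ev1} as
\begin{equation}\label{ev1b}
\p_xp=\mathfrak a(U)\di v+\sum_i\mathfrak b_i(U)\,v\cdot\nabla U_i+\sigma\mathfrak c(U),\qquad\mathfrak a=\frac{\rho u}{1-u^2/c^2},
\end{equation}
with smooth coefficients. The functions $\mathfrak a$ and $\mathfrak c$ depend on $v$ only through $|v|^2$.

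\subsection{Linearization}
Let $J_b=\rho_bu_b$ and $\nu=(1-M_b^2)^{-1/2}$. We use the unknown $V=(q,w,Z)$ defined by
\begin{equation}\label{V}
p=p_b+q+\ell(x,y,V),\qquad w=J_bv,\qquad Z=(E-E_b,s-s_b).
\end{equation}
The term $\ell$ accounts for the curvature of the wall. For $d=1$ we take $\ell=0$. For $d=2$, fix $\varrho\in C^\infty(\bar\Sigma)$ with $\varrho=0$ and $\nabla\varrho=\n$ on $\p\Sigma$, and put
\[
\ell=\varrho(y)\,\rho(p_b+q,s)\,\nabla^2\varrho(y)(v,v).
\]
Since $\ell$ is quadratic in $v$, \eqref{V} is a smooth change of unknowns near $V=0$. Using $J_b'=\sigma_bJ_b/u_b$, we rewrite the system as
\begin{equation}\label{sys}
\begin{cases}
\p_xq=\nu^2\di w+a_1q+a_2\cdot Z+N_1,\\
\p_xw=-\nabla q+N_2,\\
\p_xZ=A_1Z+A_2q+N_3 .
\end{cases}
\end{equation}
The coefficients $a_1,a_2,A_1,A_2$ are smooth functions of $x$, obtained by linearizing at $U_b$. We have $N_3=-\theta\cdot\nabla Z+N_4$, and
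\begin{equation}\label{N2}
N_2=-\theta\cdot\nabla w+\nabla q-\frac{J_b}{\rho u}\nabla p-\Big(\frac\sigma u-\frac{\sigma_b}{u_b}\Big)w .
\end{equation}
In $N_1$, the derivatives $\p_xV$ arising from $\ell$ are eliminated by means of the equations. Each $N_i$ is then a finite sum of terms of three types:
\begin{equation}\label{types}
F_1(x,y,V)\nabla V,\qquad F_2(x,y,V),\qquad(\sigma-\sigma_b)F_3(x,y,V).
\end{equation}
Here the $F_k$ are smooth, $F_1=O(|V|)$ and $F_2=O(|V|^2)$. The first type does not occur in $N_4$. All these statements also hold with $\ell=0$.

Suppose that $V$ is $C^1$ in $y$, with $w\cdot\n=\p_\n q=0$ on $\p\Sigma$. Then
\begin{equation}\label{N2n}
N_2\cdot\n=0\quad\text{on }\p\Sigma .
\end{equation}
For $d=1$ this is immediate. For $d=2$, differentiating $v\cdot\nabla\varrho=0$ along the boundary gives $(v\cdot\nabla v)\cdot\n=-\nabla^2\varrho(v,v)$. On the other hand $\p_\n p=\p_\n\ell=\rho\nabla^2\varrho(v,v)$, so the two contributions to \eqref{N2} cancel.

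For $d=2$ we also need the distributional identity $\curl N_2+\di(\theta\curl w)=R(V)$, where
\begin{equation}\label{R}
\begin{split}
R(V)={}&\di\theta\,\curl w-\p_1\theta\cdot\nabla w_2+\p_2\theta\cdot\nabla w_1\\
&-\nabla\Big(\frac{J_b}{\rho u}\Big)\times\nabla p-\curl\Big[\Big(\frac\sigma u-\frac{\sigma_b}{u_b}\Big)w\Big].
\end{split}
\end{equation}
It holds for $V$ of class $C^1$ in $y$, by approximation. Note that $R$ contains no second derivatives.

\subsection{Problem II}
Let $\Pi$ be the orthogonal projection of $L^2(\Sigma)$ onto the span of the $e_j$ with $\chi(\kappa_j)=0$. Its rank is finite, by Lemma \ref{Llarge} below.

\begin{framed}
\noindent\underline{Problem II}: Given $\mathfrak p$ in the range of $\Pi$, solve \eqref{euler} and \eqref{bc1} with
\[
(I-\Pi)(p(l)-p_l)=0,\qquad\Pi(p(0)-p_b(0))=\mathfrak p .
\]
\end{framed}

If $\lambda\notin\cS$, then $\Pi=0$ and this is Problem I. For Problem II, we add $\|\mathfrak p\|_{L^2}$ to the definition of $\epsilon$.

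\section{Fourier modes and the exceptional set}\label{s4}

\subsection{Integration of the mode equations}
Let $-\Delta e=\kappa e$ and $\p_\n e=0$. The triple $(q(x)e,\varphi(x)\nabla e,Z(x)e)$ solves \eqref{sys} with $N_i=0$ provided that
\begin{equation}\label{mode}
q'=-\kappa\nu^2\varphi+a_1q+a_2\cdot Z,\qquad\varphi'=-q,\qquad Z'=A_1Z+A_2q .
\end{equation}

\begin{lemma}\label{Lmode}
If \eqref{mode} holds with $\varphi(0)=0$ and $Z(0)=0$, then
\[
q(x)=(1-M_0^2)\,q(0)\,q_\kappa(x).
\]
\end{lemma}
\begin{proof}
The mass, axial momentum and energy equations in \eqref{euler} are
\[
\p_xJ+\di(J\theta)=\sigma\rho,\qquad\p_xP+\di(W\theta)=0,\qquad\p_xQ+\di(Q\theta)=0 .
\]
They are combinations of \eqref{ev1}--\eqref{ev3} with coefficients smooth in $U$, so a solution of the linearized system \eqref{sys} also solves their linearizations. Since $|v|^2$ is of second order, these are the linearizations of \eqref{tube} at $\Theta=0$, with $\di v/u_b$ in the role of $\Theta$. For our mode the amplitude of $\Theta$ is $-\kappa\varphi/W$.

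Let $-g$, $\psi$ and $\xi$ be the amplitudes of the variations of $P$, $\ln\bar u$ and $\ln z-z$. Put $\Xi(z)=(1-\mu z)/((1+\mu)Pz)$. Linearizing \eqref{tube2}, we get
\[
g'=-\kappa\varphi,\qquad\psi'=-\Xi(z)g',\qquad\xi'=-(\ln z-z)'\psi-2(1+z)\Xi(z)g' .
\]
In particular $g''=\kappa q$ and $g'(0)=0$.

When $\sigma=0$, the system \eqref{tube} preserves $E$ and $s$. Hence the vector multiplying $\Theta$ in \eqref{tube2} spans the line of variations that leave $E$ and $s$ fixed. So $Z(0)=0$ means that
\[
\psi(0)=-\Xi(z_0)g(0),\qquad\xi(0)=-2(1+z_0)\Xi(z_0)g(0).
\]
Let $\mathrm dg$ be the measure $g'(t)\dd t$ plus the mass $g(0)$ at $t=0$. Write $z=z(x)$ and $\zeta=z(t)$. Integration gives
\[
\psi(x)=-\int_{[0,x]}\Xi(\zeta)\dd g(t),\qquad\xi(x)=-\int_{[0,x]}\Xi(\zeta)\Big(2+z+\zeta+\ln\frac\zeta z\Big)\dd g(t).
\]
By the formula for $p$ in \eqref{coord},
\[
q(x)=-\frac{1-\mu z}{1+z}g-\frac{(1+\mu)Pz}{(1-z)(1+z)^2}\xi=G[x,0]g(0)+\int_0^xG[x,t]g'(t)\dd t .
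\]
Since $g'(t)=\kappa\int_0^tq$, we conclude that $q=g(0)q_\kappa$. Taking $x=0$ gives $g(0)=(1-M_0^2)q(0)$.
\end{proof}

\begin{lemma}\label{Llarge}
Let $C_0>0$ bound $|\p_tG[x,t]|$ for $0\le t\le x\le l$. Then $\chi(\kappa)>0$ whenever $\kappa>8C_0^2$.
\end{lemma}
\begin{proof}
Let $g''=\kappa q_\kappa$, $g(0)=1$, $g'(0)=0$. Integrating by parts in \eqref{volt},
\[
q_\kappa(x)=G[x,x]g(x)-\int_0^x\p_tG[x,t]g(t)\dd t,\qquad G[x,x]\ge1 .
\]
Consider an interval $[0,x_1]$ on which $g>0$ and $2C_0\int_0^xg\le g(x)$. There $q_\kappa\ge g/2$, so $g''\ge k^2g$ with $k=\sqrt{\kappa/2}>2C_0$. It follows that $g(x)/\cosh kx$ is nondecreasing on $[0,x_1]$. Hence $g\ge1$ and $\int_0^xg\le g(x)/k$ there. Both assumed inequalities therefore hold strictly, and by continuity they persist up to $x=l$. Thus $q_\kappa(l)\ge g(l)/2>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thS}}
If $|G[x,t]|\le C$, the $n$-th term of the Neumann series of \eqref{volt} is bounded by $C^{n+1}\kappa^nx^{2n}/(2n)!$.

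i) By this bound, $\chi(\kappa;\lambda)$ is real analytic in $\lambda<\lambda_*$. At $\lambda=0$ the kernel is a positive constant, so $\chi(\kappa;0)>0$. By Lemma \ref{Llarge}, only finitely many $j$ can contribute to $\cS$ on a compact set of $\lambda$, and each contributes finitely many points.

ii) Let $\lambda\in[\lambda_-,\lambda_+]$ with $\lambda<\lambda_*$ and $\lambda\ne0$. Then $\Gamma(z(x),z_0)\ge0$ on $[0,l]$, with strict inequality for $x<l$. For $0<t\le x$, the point $z(t)\neq z_0$ lies between $z_0$ and $z(x)$. Since $\Gamma(z(x),\cdot)$ is concave and positive at $z(x)$, we get $G[x,t]>0$. All terms of the Neumann series are therefore nonnegative, and
\begin{equation}\label{pos}
\chi(\kappa)>\chi(0)=G(z(l),z_0)\ge0\qquad\text{for all }\kappa>0 .
\end{equation}
In this range, $\chi(0)=0$ exactly when $\lambda=\lambda_\pm$.

iii) This follows from Lemma \ref{LGam} iii), since $z_0\ge M_0^2$.

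iv) The sign of $\chi(0)$ follows from Lemma \ref{LGam} ii). For $\lambda<0$ and $t<x$, \eqref{bg} gives
\[
\frac{z(x)}{z(t)}\le\exp\Big(\frac\lambda{\bar u}\int_t^xm_b\Big).
\]
By \eqref{Gam}--\eqref{G}, $G[x,t]$ is then bounded uniformly in $\lambda<0$, and it tends to $-1$ as $\lambda\to-\infty$. Dominated convergence in the Neumann series yields
\[
\lim_{\lambda\to-\infty}\chi(k^2;\lambda)=-\cos kl .
\]
Infinitely many integers $k\ge1$ satisfy $\cos kl>0$. For each of them, \eqref{pos} shows that $\chi(k^2;\cdot)$ vanishes at some $\lambda_k<\lambda_-$. Lemma \ref{Llarge} forces $\lambda_k\to-\infty$. \qed

\subsection{Transversality}
The next lemma is used only for Theorem \ref{main} iii).

\begin{lemma}\label{Ltr}
Suppose $\chi(\kappa)=0$. Then the inlet state and the profile $m_b$ can be varied smoothly with a parameter $\varsigma$, keeping $\lambda$ and $l$ fixed, so that $\frac{\mathrm d}{\mathrm d\varsigma}\chi^\varsigma(\kappa)\ne0$ at $\varsigma=0$.
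\end{lemma}
\begin{proof}
Necessarily $\lambda\ne0$. Suppose first that $\kappa=0$. Then $\Gamma(z(l),z_0)=0<\Gamma(z(l),z(l))$, so $\p_\zeta\Gamma(z(l),z_0)\ne0$ by concavity. It suffices to vary $z_0$ and to multiply $m_b$ by a constant that keeps $z(l)$ fixed.

Now let $\kappa>0$. Take a smooth $h$ with $\int_0^lh=0$. Put $X(x)=\int_0^x(1+\varsigma h)$ and $m_b^\varsigma(X)=m_b(x)/(1+\varsigma h(x))$. Then $z^\varsigma(X)=z(x)$ by \eqref{bg}. In the variable $x$, equation \eqref{volt} for the new profile reads
\[
q(x)=G[x,0]+\int_0^xG[x,t](1+\varsigma h)b\dd t,\qquad b'=\kappa(1+\varsigma h)q,\qquad b(0)=0 .
\]
From now on $q,b$ are taken at $\varsigma=0$, and dots denote $\varsigma$-derivatives there. Thus
\[
\dot q(x)=\int_0^xG[x,t](\dot b+hb)\dd t,\qquad\dot b'=\kappa\dot q+hb',\qquad\dot b(0)=0 .
\]
Let $B$ be the smooth solution of the backward Volterra problem
\begin{equation}\label{adj}
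-B'(t)=G[l,t]+\kappa\int_t^lB(x)G[x,t]\dd x,\qquad B(l)=0 .
\end{equation}
Multiply \eqref{adj} first by $b$, then by $\dot b+hb$, and integrate by parts. This gives
\[
-B'(0)=q(l)=0,\qquad\dot q(l)=\int_0^lh\,(Bb'-B'b)\dd t .
\]
So it is enough to show that $Bb'-B'b$ is not constant.

Suppose it is. Then $Bb''=B''b$. We have $b(0)=0$ and $b'(0)>0$, while $b''(0)=\kappa z'(0)\p_zG(z_0,z_0)\ne0$ by Lemma \ref{LGam} ii). Hence $B(0)=0$, and the constant is zero. Then $B$ is a multiple of $b$ on some interval $[0,x_1]$. Since $B'(0)=0$, it vanishes there.

By \eqref{adj}, the real analytic function
\[
\zeta\mapsto G(z(l),\zeta)+\kappa\int_{x_1}^lB(x)G(z(x),\zeta)\dd x
\]
vanishes on the interval $z([0,x_1])$, hence on all of $(0,1)$. For $t\ge x_1$, equation \eqref{adj} therefore becomes $B'(t)=\kappa\int_{x_1}^tB(x)G[x,t]\dd x$. Gronwall's inequality gives $B\equiv0$. This contradicts $-B'(l)=G[l,l]>0$.
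\end{proof}

\section{The linear problem in weighted H\"older spaces}\label{s5}

\subsection{Function spaces}
Let $\Lambda=(1-\Delta)^{1/2}$, with the Neumann condition. For non-integer $a\in(0,3)$ put
\[
\cC^a=C^a(\bar\Sigma)\quad(a<1),\qquad\cC^a=\{f\in C^a(\bar\Sigma):\p_\n f=0\}\quad(a>1).
\]
These are the real interpolation spaces $(C(\bar\Sigma),D((1-\Delta)^2))_{a/4,\infty}$. For $a<2$ see \cite[Section 3.1]{Lu}; the case $a>2$ follows by the Schauder estimates. The operator $-\Lambda$ generates an analytic semigroup on $C(\bar\Sigma)$, of norm at most $e^{-t}$. The theory of fractional powers \cite[Sections 1.14--1.15]{Tr} then gives the following facts, for non-integer exponents in $(0,3)$.
\begin{itemize}
\item[(F1)] $\Lambda:\cC^{a+1}\to\cC^a$ is an isomorphism.
\item[(F2)] $\|e^{-t\Lambda}\|_{\cC^a\to\cC^a}\le Ce^{-t}$. For $a<b$ and bounded $t$, $\|e^{-t\Lambda}\|_{\cC^a\to\cC^b}\le Ct^{a-b}$.
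\item[(F3)] $(\cC^a,\cC^b)_{\vartheta,\infty}=\cC^{(1-\vartheta)a+\vartheta b}$. The same identity holds for the spaces $C^a(\bar\Sigma)$.
\end{itemize}

Put $\tau(x)=(l-x)^{-\delta}$. Since $\delta<1/2$, we have $\tau\in L^2(0,l)$. Moreover, for $r>0$ and $t$ ranging in $(0,l)$,
\begin{equation}\label{A1}
\int_{|t-x|<r}\tau(t)\dd t\le Cr\tau(x),\qquad\int_{|t-x|>r}\frac{\tau(t)}{|t-x|^2}\dd t\le\frac Cr\tau(x).
\end{equation}
The first bound is checked separately for $r<(l-x)/2$ and $r\ge(l-x)/2$. The second follows from the first by dyadic summation.

Let $\cE^a$ be the Banach space of continuous maps $f:[0,l)\to C(\bar\Sigma)$ with $\sup_x\tau(x)^{-1}\|f(x)\|_{\cC^a}<\infty$. With $H^{-1}$ the dual of $H^1(\Sigma)$, let
\[
\mathcal Y=L^2(0,l;H^{-1})+L^1(0,l;L^2(\Sigma)).
\]

\subsection{Solvability and estimates}
We consider
\begin{equation}\label{L}
\begin{cases}
\p_xq=\nu^2\Delta\varphi+a_1q+a_2\cdot Y+f_1,\\
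\p_x\varphi=-q+f_2,\\
\p_xY=A_1Y+A_2q+f_3,\\
\varphi(0)=\varphi_0,\quad Y(0)=Y_0,\quad(I-\Pi)q(l)+\Pi q(0)=q_*,
\end{cases}
\end{equation}
where $\Delta$ is the Neumann Laplacian.

\begin{theorem}\label{thL}
\begin{itemize}
\item[i)] Let $f_1,f_3\in\cE^\alpha$, $f_2\in\cE^{1+\alpha}$, $\varphi_0\in\cC^{2+\alpha}$, $Y_0\in\cC^\alpha$ and $q_*\in\cC^\beta$. Then \eqref{L} has a unique solution with
\[
\varphi\in\cE^{2+\alpha},\qquad q,\p_x\varphi\in\cE^{1+\alpha},\qquad\p_xq,Y,\p_xY\in\cE^\alpha .
\]
These norms are bounded by a constant times the norms of the data.
\item[ii)] Let $\varphi_0,Y_0,q_*$ vanish, and let $f_1,\Lambda f_2,f_3\in\mathcal Y$. Every weak solution with $q,\Lambda\varphi\in L^2(\Omega)$ satisfies
\[
\|(q,\Lambda\varphi)\|_{L^2(\Omega)}\le C\|(f_1,\Lambda f_2,f_3)\|_{\mathcal Y}.
\]
\end{itemize}
\end{theorem}
\begin{proof}
All operators commute with $\Pi$. On the range of $\Pi$, \eqref{L} is a Cauchy problem for finitely many linear ordinary differential equations, and both claims are clear. We therefore work on the range of $I-\Pi$.

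\emph{Step 1: reduction.} Solve the third equation for $Y$ by variation of constants, and put $r=\nu\Lambda\varphi$. Since $\Delta=1-\Lambda^2$, we obtain
\begin{equation}\label{qr}
\p_x\binom qr+\nu\Lambda\binom rq=K\binom qr+h,\qquad r(0)=r_0,\quad q(l)=q_* .
\end{equation}
Here $r_0=\nu(0)\Lambda\varphi_0$. The operator $K$ consists of multiplications by smooth functions of $x$, the operator $\Lambda^{-1}$, and a Volterra integral in $x$. It is bounded on $\cE^\alpha$ and on $L^2(\Omega)$. The source $h$ is bounded by the data, in $\cE^\alpha$ in case i) and in $\mathcal Y$ in case ii).

Put $X(x)=\int_0^x\nu$ and $L=X(l)$. If $K$ is omitted, $q+r$ and $q-r$ are given by the forward and backward Duhamel formulas for $e^{-X\Lambda}$. To impose the boundary conditions one only has to invert $1+e^{-2L\Lambda}$, which is possible by (F2). The solution is
\begin{gather*}
\cR h(x)+e^{-X(x)\Lambda}B_0(x)r_0+e^{-(L-X(x))\Lambda}B_l(x)q_*,\\
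\cR h(x)=\int_0^le^{-|X(x)-X(t)|\Lambda}B(x,t)h(t)\dd t .
\end{gather*}
The entries of $B,B_0,B_l$ are fixed finite linear combinations of operators $e^{-a\Lambda}(1+e^{-2L\Lambda})^{-1}$, where $a\ge0$ depends on $(x,t)$. So they are uniformly bounded on every $\cC^b$ and on $L^2(\Sigma)$. By (F1) and (F2), the two boundary terms lie in $\cE^{1+\alpha}$, and their $x$-derivatives lie in $\cE^\alpha$. Here we use $1+\alpha-\beta=\delta$.

\emph{Step 2: bounds for $\cR$.} Let $\|h\|_{\cE^\alpha}\le1$. For any $\varepsilon>0$, split the integral at $|t-x|=\varepsilon$. By (F2) and \eqref{A1}, the near part is at most $C\varepsilon\tau(x)$ in $\cC^\alpha$, and the far part is at most $C\varepsilon^{-1}\tau(x)$ in $\cC^{2+\alpha}$. By (F3) with $\vartheta=1/2$,
\[
\|\cR h(x)\|_{\cC^{1+\alpha}}\le C\tau(x).
\]
The equation then bounds $\p_x\cR h$ in $\cE^\alpha$. As $\tau$ is integrable, these functions are equicontinuous from $[0,l]$ into $\cC^\alpha$. The Arzel\`a--Ascoli theorem shows that $\cR$ is compact on $\cE^\alpha$.

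On an eigenspace where $\Lambda=k$, the kernel of $\cR$ is bounded by $Ce^{-k|x-t|}$. By Young's inequality and the equation, $\cR$ maps $\mathcal Y$ boundedly into $L^2(\Omega)$, and $L^2(\Omega)$ into $H^1(\Omega)$. In particular it is compact on $L^2(\Omega)$.

\emph{Step 3: invertibility.} The operator $I-\cR K$ is Fredholm of index zero on both $\cE^\alpha$ and $L^2(\Omega)$. Take an element of its kernel. Its $j$-th Fourier coefficient solves \eqref{mode} with $\kappa=\kappa_j$, $\varphi(0)=0$, $Z(0)=0$ and $q(l)=0$. Since $\chi(\kappa_j)\ne0$ on the range of $I-\Pi$, Lemma \ref{Lmode} gives $q(0)=0$. So every coefficient vanishes, and $I-\cR K$ is invertible on both spaces. Both assertions now follow from \eqref{qr} and Step 2.
\end{proof}

\section{Iteration scheme for Problem II}\label{s6}

\begin{theorem}\label{thII}
Let $\lambda<\lambda_*$, and assume {\rm(A)} or {\rm(B)}. Then all conclusions of Theorem \ref{main} {\rm i)} hold for Problem II.
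\end{theorem}

We use the orthogonal Hodge decomposition on $\Sigma$,
\[
w=\mathbb Gw+\mathbb B(\curl w)+\mathbb Hw .
\]
Here $\mathbb G$ is the projection onto gradients, and $\mathbb B\omega=\nabla^\perp\Delta_D^{-1}\omega$, where $\Delta_D$ is the Dirichlet Laplacian. The operator $\mathbb H$ projects onto the finite-dimensional space of smooth fields with $\di h=\curl h=0$ and $h\cdot\n=0$. For $d=1$, only the first term is present. The Schauder estimates \cite{GT,Li} give:
\begin{itemize}
\item if $F\in C^{k,\alpha}$, $k\in\{0,1\}$, and $F\cdot\n=0$, then $\mathbb GF=\nabla f$, where $f$ has mean zero and $\|f\|_{\cC^{k+1+\alpha}}\le C\|F\|_{C^{k,\alpha}}$;
\item $\|\mathbb B\omega\|_{C^{1,\alpha}}\le C\|\omega\|_{C^\alpha}$ and $\|\mathbb B\di F\|_{C^\alpha}\le C\|F\|_{C^\alpha}$.
\end{itemize}

\subsection{Iteration set}
For small $\eta>0$, let
\[
\mathcal X_\eta=\{V\in C(\bar\Omega):\ \|V\|_\delta\le\eta,\ \ \p_\n q=w\cdot\n=0\text{ on }[0,l)\times\p\Sigma\}.
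\]
Here $\p_xV$ is a weak derivative, and its bound is required almost everywhere. This set is convex and compact in $C(\bar\Omega)$. By interpolation, its elements are continuous from $[0,l)$ into $C^1(\bar\Sigma)$.

Let $V\in\mathcal X_\eta$. We claim that
\begin{equation}\label{trace}
\sup_{0\le x\le l}\|V(x)\|_{C^\beta}\le C\eta .
\end{equation}
This is trivial for $\delta=0$. Otherwise, for $0<r\le l/3$, choose $x'\in[0,l-r]$ with $|x'-x|=r$. Then $\|V(x')\|_{C^{1,\alpha}}\le\eta r^{-\delta}$ and $\|V(x)-V(x')\|_{C^\alpha}\le C\eta r^{1-\delta}$. So (F3) with $\vartheta=1-\delta$ gives \eqref{trace}.

In particular $V(x)$ is bounded by $C\eta$ in the algebra $C^\alpha$, and $\nabla V(x)$ by $\eta\tau(x)$. From \eqref{types} and \eqref{R} we get
\begin{equation}\label{nl}
\begin{gathered}
\sum_{i=1}^3\|N_i(x)\|_{C^\alpha}+\|N_4(x)\|_{C^{1,\alpha}}\le C(\epsilon+\eta^2)\tau(x),\\
\|R(x)\|_{C^\alpha}\le C(\epsilon+\eta^2)\tau(x)^2,\\
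\|\theta(x)\|_{C^{1,\alpha}}\le C\eta\tau(x),\qquad\|\ell(x)\|_{C^\beta}\le C\eta^2 .
\end{gathered}
\end{equation}

The field $\theta$ is tangent to $\p\Sigma$, and $\int_0^l\|\theta\|_{C^{1,\alpha}}\dd x\le C\eta$. Its flow therefore consists of diffeomorphisms of $\bar\Sigma$ that are uniformly $C^{1,\alpha}$, together with their inverses. Let $k\in\{0,1\}$, and suppose $\int_0^l\|A\|_{C^{k,\alpha}}\dd x$ is bounded. Integration along characteristics shows that the solution of $\p_xf+\theta\cdot\nabla f=Af+F$ satisfies
\begin{equation}\label{tr}
\sup_x\|f(x)\|_{C^{k,\alpha}}\le C\Big(\|f(0)\|_{C^{k,\alpha}}+\int_0^l\|F\|_{C^{k,\alpha}}\dd x\Big).
\end{equation}

\subsection{The mapping and its fixed point}
Given $\bar V\in\mathcal X_\eta$, we mark with a bar the quantities $\theta,\ell,N_i,R$ evaluated at $\bar V$. Put $w_0=J_b(0)v_0$ and $Z_0=(E_0-E_b(0),s_0-s_b(0))$. We define $\mathcal T\bar V=(q,w,Z)$ in three steps.

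\emph{Step 1: pressure and gradient part.} Solve \eqref{L} for $(q,\varphi,Y)$, with
\begin{gather*}
f_1=\bar N_1,\qquad\nabla f_2=\mathbb G\bar N_2,\qquad f_3=\bar N_3,\qquad\nabla\varphi_0=\mathbb Gw_0,\qquad Y_0=Z_0,\\
q_*=(I-\Pi)\big(p_l-p_b(l)-\bar\ell(l)\big)+\mathfrak p-\Pi\bar\ell(0),
\end{gather*}
where $f_2$ and $\varphi_0$ have mean zero. By \eqref{N2n}, $f_2\in\cE^{1+\alpha}$. Also $q_*\in\cC^\beta$. Indeed, in (A) we have $\ell=0$ and $p_l'=0$ on $\p\Sigma$, and in (B) we have $\beta<1$. Theorem \ref{thL} i) and \eqref{nl} give
\[
\|q\|_\delta+\|\nabla\varphi\|_\delta\le C(\epsilon+\eta^2).
\]

\emph{Step 2: enthalpy and entropy.} Solve
\[
\p_xZ+\bar\theta\cdot\nabla Z=A_1Z+A_2q+\bar N_4,\qquad Z(0)=Z_0 .
\]
By \eqref{tr} with $k=1$ and the equation, $\|Z\|_\delta\le C(\epsilon+\eta^2)$.

\emph{Step 3: solenoidal part.} For $d=1$, put $w=\nabla\varphi$. For $d=2$, solve
\[
\p_x\omega+\di(\bar\theta\omega)=\bar R,\quad\omega(0)=\curl w_0;\qquad\p_xh=\mathbb H\bar N_2,\quad h(0)=\mathbb Hw_0,
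\]
and put $w=\nabla\varphi+\mathbb B\omega+h$. Since $\tau^2$ is integrable, \eqref{tr} with $k=0$ gives $\sup_x\|\omega(x)\|_{C^\alpha}\le C(\epsilon+\eta^2)$. The identity defining $R$ gives
\[
\p_x\omega=\curl\bar N_2+\di\big(\bar\theta(\curl\bar w-\omega)\big).
\]
The right side consists of first derivatives of functions whose $C^\alpha$ norm is at most $C(\epsilon+\eta^2)\tau$. Hence $\|\p_x\mathbb B\omega\|_{C^\alpha}\le C(\epsilon+\eta^2)\tau$. It follows that $\|w\|_\delta\le C(\epsilon+\eta^2)$, and $w\cdot\n=0$ by construction.

We have shown that $\|\mathcal T\bar V\|_\delta\le C_1(\epsilon+\eta^2)$, with $C_1$ independent of small $\epsilon$ and $\eta$. Take $\eta=2C_1\epsilon$ and $\epsilon\le1/(4C_1^2)$. Then $\mathcal T$ maps $\mathcal X_\eta$ into itself.

The map $\mathcal T$ is continuous in $C(\bar\Omega)$. To see this, let $\bar V_k\to\bar V$ in $\mathcal X_\eta$. By interpolation, the convergence holds in $C([0,x_1];C^1(\bar\Sigma))$ for each $x_1<l$. So the coefficients and sources converge locally uniformly, with the integrable bounds \eqref{nl}. By the estimates above, every subsequence of the solutions in Steps 1--3 has a convergent subsequence. Its limit solves the linear problems for $\bar V$, and these have unique solutions. Schauder's theorem now gives a fixed point $V$.

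We check that $V$ solves \eqref{sys}. Step 2 gives the third equation. Then $\p_x(Y-Z)=A_1(Y-Z)$ and $Y(0)=Z(0)$, so $Y=Z$. Since $\di w=\Delta\varphi$, the first equation holds. Next consider the field $\p_xw+\nabla q-N_2$. Its $\mathbb G$-part vanishes by Step 1. Its $\mathbb H$-part and its curl vanish by Step 3, because $\omega=\curl w$. So the second equation holds too. The boundary conditions hold by construction, and \eqref{sys} shows that $\p_xV$ is continuous for $x<l$. By Lemma \ref{Ldec}, the corresponding $U$ solves Problem II, and $\|U-U_b\|_\delta\le C\epsilon$. It is subsonic for small $\epsilon$.

\subsection{Uniqueness}
Let $U^1,U^2$ solve Problem II with the same data. Suppose that $|U^i-U_b|_\delta\le\eta$ and $|\sigma-\sigma_b|\le\eta$. Put
\[
V=(q,w,Z)=\big(p^1-p^2,\ J_b(v^1-v^2),\ (E^1-E^2,s^1-s^2)\big),\qquad\mathcal N=\|V\|_{L^2(\Omega)} .
\]
Subtract the equations \eqref{ev2}--\eqref{ev1b}. We find that $V$ satisfies \eqref{sys} with
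\[
N_1=\di F+R_1,\qquad N_2=-\theta^1\cdot\nabla w-\nabla(bq)+R_2,\qquad N_3=-\theta^1\cdot\nabla Z+R_3,
\]
where $b=J_b/(\rho^1u^1)-1$ and
\[
F=(\mathfrak a(U^1)-\mathfrak a(U_b))(v^1-v^2)+\sum_i\mathfrak b_i(U^1)(U^1_i-U^2_i)\,v^1 .
\]
These quantities satisfy $F\cdot\n=\theta^1\cdot\n=0$, and
\[
|F|\le C\eta|V|,\quad|R_k|\le C\eta\tau|V|,\quad|b|+|\theta^1|\le C\eta,\quad|\nabla b|+|\nabla\theta^1|\le C\eta\tau .
\]
Since $\tau\in L^2(0,l)$, any function that is $O(\eta\tau|V|)$ has norm at most $C\eta\mathcal N$ in $L^1(0,l;L^2)$. Integrating by parts in $y$, we get $\|N_1\|_{\mathcal Y}+\|N_3\|_{\mathcal Y}\le C\eta\mathcal N$.

Write $\mathbb GN_2=\nabla f_2$, with $f_2$ of mean zero. We have
\[
N_2=-\sum_k\p_k(\theta^1_kw)-\nabla(bq)+O(\eta\tau|V|).
\]
The last term contributes at most $C\eta\mathcal N$ to $f_2$ in $L^1(0,l;H^1)$. Let $\tilde f$ be the contribution of the first two terms. Solve $-\Delta\psi=\tilde f$ with $\p_\n\psi=0$. Then
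\[
\|\tilde f\|_{L^2(\Sigma)}^2=\int_\Sigma\nabla\tilde f\cdot\nabla\psi=\int_\Sigma\big(\nabla^2\psi(\theta^1,w)+bq\Delta\psi\big)\le C\eta\|V\|_{L^2(\Sigma)}\|\tilde f\|_{L^2(\Sigma)} .
\]
No boundary terms occur, because $\theta^1\cdot\n=\p_\n\psi=0$. Hence $\|\Lambda f_2\|_{\mathcal Y}\le C\eta\mathcal N$.

Put $\varphi=\int_0^x(f_2-q)$. Then $\nabla\varphi=\mathbb Gw$, and $(q,\varphi,Z)$ solves \eqref{L} with $f_1=N_1$, $f_3=N_3$ and zero boundary data. Theorem \ref{thL} ii) gives
\[
\|q\|_{L^2(\Omega)}+\|\mathbb Gw\|_{L^2(\Omega)}\le C\eta\mathcal N .
\]
The $L^2$ energy estimate for the transport equation of $Z$ then gives $\|Z\|_{L^2(\Omega)}\le C\eta\mathcal N$.

Finally, test the equation for $w$ with $w^s=w-\nabla\varphi$, which is orthogonal to gradients. Use the identity $\theta^1\cdot\nabla\nabla\varphi=\nabla(\theta^1\cdot\nabla\varphi)-(\nabla\theta^1)^\top\nabla\varphi$. We obtain
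\[
\frac{\mathrm d}{\mathrm dx}\|w^s\|^2_{L^2(\Sigma)}\le C\eta\tau\|w^s\|_{L^2(\Sigma)}\|V\|_{L^2(\Sigma)},\qquad w^s(0)=0 .
\]
So $\|w^s\|_{L^2(\Omega)}\le C\eta\mathcal N$ as well. Altogether $\mathcal N\le C\eta\mathcal N$. Thus $U^1=U^2$ if $\eta\le\eta_0$, for a suitable $\eta_0>0$. We then choose $\epsilon_0$ so that $|\sigma-\sigma_b|\le\eta_0$ and the solution constructed above satisfies $|U-U_b|_\delta\le\eta_0$.

\subsection{Regularity}\label{s64}
In setting (A), interpolation gives
\[
\|V(x)-V(x')\|_{C^1}\le C\|V(x)-V(x')\|_{C^\alpha}^\alpha\|V(x)-V(x')\|_{C^{1,\alpha}}^{1-\alpha}\le C\epsilon|x-x'|^\alpha .
\]
So $\nabla V\in C^\alpha(\bar\Omega)$, and then $\p_xV\in C^\alpha(\bar\Omega)$ by \eqref{sys}. Both norms are at most $C\epsilon$. This completes the proof of Theorem \ref{thII}. \qed

We add two facts for $d=1$. First, suppose that $\p_ym=0$ on the walls and $Z_0'=0$ on $\p\Sigma$. Differentiate the characteristic equations of \eqref{ev3} with respect to the starting point. On a wall we have $\p_yp=\p_y(v^2)=0$, so $\p_yZ$ solves a homogeneous linear ordinary differential equation there. Hence
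\begin{equation}\label{wall}
\p_yE=\p_ys=0\quad\text{on the walls}.
\end{equation}

Second, we justify the $C^{3,\alpha}$ statement in Remark \ref{rem1}. Suppose that the perturbation of the data has size $\epsilon$ in $C^{3,\alpha}$, and that
\[
E_0'=s_0'=v_0=v_0''=p_l'=p_l'''=\p_ym=0\qquad\text{at }y=0,\pi .
\]
For every non-integer $a>0$, let $\cC^a$ consist of the functions whose even $2\pi$-periodic extension is $C^a$. Then (F1)--(F3) hold for all non-integer exponents, so Theorem \ref{thL} i) holds with $2+\alpha$ in place of $\alpha$.

Repeat the iteration with this exponent and $\delta=0$, in the class where $\p_yq=\p_y^3q=w=\p_y^2w=\p_yZ=0$ at the walls. In this class, \eqref{ev1}--\eqref{ev3} show that $N_1,N_3,N_4$ are $C^{2,\alpha}$ in $y$, with vanishing $y$-derivative at the walls. So they belong to $\cC^{2+\alpha}$. By \eqref{N2}, $N_2$ is a sum of products of an odd and an even periodic $C^{2,\alpha}$ function, so $f_2\in\cC^{3+\alpha}$. Step 2 holds in $C^{3,\alpha}$, and it preserves $\p_yZ=0$ at the walls by the argument for \eqref{wall}.

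The fixed point is therefore bounded by $C\epsilon$ in $C^{3,\alpha}(\bar\Sigma)$, uniformly in $x$. Differentiating \eqref{sys} bounds $\p_x^kV(x)$ in $C^{3-k,\alpha}(\bar\Sigma)$ for $k\le3$. Interpolating as above, we get $\|U-U_b\|_{C^{3,\alpha}(\bar\Omega)}\le C\epsilon$.

\section{Proof of the main theorem}\label{s7}

Part i) is Theorem \ref{thII} with $\Pi=0$. For the other parts we need one more lemma, in which $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\Sigma)$.

\begin{lemma}\label{Lexp}
Let $U$ solve \eqref{euler} and \eqref{bc1}, with $m=m_b$ and unperturbed inlet data. If $\eta=|U-U_b|_\delta$ is small, then for each fixed $j$
\[
\langle p(l)-p_b(l),e_j\rangle=(1-M_0^2)\chi(\kappa_j)\langle p(0)-p_b(0),e_j\rangle+O(\eta^2).
\]
\end{lemma}
\begin{proof}
Use \eqref{sys} with $\ell=0$. By \eqref{types}, $|N_i|\le C\eta^2\tau$. The functions $\langle q,e_j\rangle$, $\kappa_j^{-1}\langle w,\nabla e_j\rangle$ and $\langle Z,e_j\rangle$ satisfy \eqref{mode}, up to errors that are $O(\eta^2)$ in $L^1(0,l)$. The second of them is not needed when $\kappa_j=0$. The last two vanish at $x=0$. The claim follows from Lemma \ref{Lmode} and variation of constants.
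\end{proof}

\subsection{Failure of the stability estimate}
In the situation of part ii), Lemma \ref{Lexp} gives $|a|\le C|U-U_b|_\delta^2$ whenever $|U-U_b|_\delta$ is below a fixed threshold. This proves ii).

\subsection{Failure of uniqueness}
Let $d=1$ and $\lambda\in\cS$. Only finitely many integers $k\ge0$ satisfy $\chi(k^2)=0$. If $\chi(0)=0$, put $\kappa=0$ and choose an integer $n$ larger than all of them. Otherwise let $n$ be the largest of them, and put $\kappa=n^2$.

We work in setting (A), in the narrower duct with cross-section $(0,\pi/n)$. Its eigenvalues are $(jn)^2$, and $\kappa$ is the only one at which $\chi$ vanishes. Let $e$ be the corresponding normalized eigenfunction.

Let $U_b^\varsigma$ be the background flows given by Lemma \ref{Ltr}. Consider Problem II near $U_b$, with the profile $m_b^\varsigma$, with the inlet and exit data of $U_b^\varsigma$, and with $\mathfrak p$ chosen so that
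\[
\langle p(0)-p_b^\varsigma(0),e\rangle=a .
\]
For small $(a,\varsigma)$, Theorem \ref{thII} gives a solution $U^{a,\varsigma}$. By uniqueness and the $C^{1,\alpha}$ bound, it depends continuously on $(a,\varsigma)$ in $C(\bar\Omega)$. It solves Problem I exactly when
\[
\mathcal B(a,\varsigma):=\langle p^{a,\varsigma}(l)-p_b^\varsigma(l),e\rangle=0 .
\]

Choose arbitrarily small $\varsigma_1<0<\varsigma_2$ such that $\chi^{\varsigma_1}(\kappa)\chi^{\varsigma_2}(\kappa)<0$. By continuity and Lemma \ref{Llarge}, $\chi^{\varsigma_i}$ does not vanish at the other eigenvalues. The proof of Theorem \ref{thII} only requires $\Pi$ to be a finite-rank spectral projection whose range contains every $e_j$ with $\chi(\kappa_j)=0$. So it applies near $U_b^{\varsigma_i}$, with the projection onto $e$. Together with uniqueness near $U_b$, this gives $|U^{a,\varsigma_i}-U_b^{\varsigma_i}|_0\le C|a|$ for small $a$. Lemma \ref{Lexp} now yields
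\[
\mathcal B(a,\varsigma_i)=c_i\,\chi^{\varsigma_i}(\kappa)\,a+O(a^2),\qquad c_i>0,\quad i=1,2 .
\]
Hence, for each small $a\ne0$, there is $\varsigma\in(\varsigma_1,\varsigma_2)$ with $\mathcal B(a,\varsigma)=0$. Then $U^{a,\varsigma}$ and $U_b^\varsigma$ solve Problem I with the same data. They are different because $a\neq0$, and $U^{a,\varsigma}$ depends on $y$ if $\kappa>0$.

It remains to return to the original duct. Reflect $U^{a,\varsigma}$ repeatedly across the walls, with $v$ odd and $p,E,s$ even. On the walls we have $v=\p_yp=0$ and \eqref{wall}. So the extension is a $C^{1,\alpha}$ solution in the duct of width $\pi$. This proves iii), and the proof of Theorem \ref{main} is complete. \qed

\begin{remark}\label{edge}
For $d=2$, the solution need not be $C^1$ up to the exit, even for smooth data with $\p_\n p_l=0$. Let $\Sigma$ be the unit disc and $\lambda\notin\cS$. Take $v_0=a(-y_2,y_1)$ with small $a\ne0$, and leave the other data unperturbed. By uniqueness, the solution is invariant under rotations. On the wall, \eqref{ev2} gives
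\[
\p_xv_{\rm tan}=-\frac\sigma uv_{\rm tan},\qquad\p_\n p=\rho v_{\rm tan}^2,
\]
where $v_{\rm tan}$ is the azimuthal velocity. So $\p_\n p$ has a positive limit as $x\to l$ along the wall, whereas $p_l$ is constant.
\end{remark}

\end{document}
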